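\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Prob}{{\rm Prob}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\ZZ}{{\mathcal Z}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\GG}{{\mathcal G}}
\newcommand{\MM}{{\mathcal M}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Geodesics of random metrics]{The geodesic flow of random metrics of low regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Gaussian random metrics of H\"older regularity $H>0$ in a conformal class on a compact manifold of any dimension, and show that they have a geodesic flow if and only if $H>3/2$. Above this threshold the flow is almost surely $C^1$ and the injectivity radius is positive, although the curvature is only a distribution when $H\le2$. At and below the threshold, almost no tangent vector is the initial velocity of a geodesic. We also find the order of the logarithm of the probability that the Cartan--Hadamard theorem fails.
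\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to find out how rough a random Riemannian metric may be and still possess a geodesic flow.

Canzani, Jakobson and Wigman \cite{CJW} proposed to study {\em comparison geometry} for metrics $g_1=e^{af}g_0$, where $f$ is a Gaussian series of eigenfunctions of $g_0$. They estimated the probability that the curvature keeps its sign, which requires two derivatives of $f$. Among the problems they left open are metrics of lower regularity, and the geodesic flow and its conjugate points. We treat these two problems together.

Suppose that the coefficients of $f$ decay like a power of the eigenvalue. Then $f$ has a regularity exponent $H$, defined in section \ref{sec:model}, such that $f\in C^{H'}$ for all $H'<H$. For every $H>0$ the metric $g_1$ defines a length space. Any two points are joined by a shortest curve, and shortest curves are $C^1$. By a {\em geodesic} we always mean a locally length-minimizing curve. For $H\le2$ the field $f$ does not have two derivatives even in $L^2$, so classical theory does not say whether a geodesic is determined by its initial velocity, or even exists for a given one.

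We answer two questions.

\begin{question}\label{q1}
For which $H$ does the random metric have a geodesic flow?
\end{question}

The answer is $H>3/2$, for every compact manifold and every amplitude $a$. If $H>3/2$, then almost surely {\em every} unit vector starts exactly one geodesic, the flow is $C^1$, and the injectivity radius is positive (Theorem \ref{thm:flow}). If $0<H\le3/2$, the critical value included, then almost surely {\em almost no} unit vector starts a geodesic, however short, and the injectivity radius is zero (Theorem \ref{thm:noflow}).

\begin{question}\label{q2}
Let $g_0$ be negatively curved. What is the probability that the conclusion of the Cartan--Hadamard theorem fails for $g_1$?
\end{question}

For $H>3/2$ and small $a$ it lies between $e^{-C/a^2}$ and $e^{-c/a^2}$, and for $H\le3/2$ it equals $1$ (Theorem \ref{thm:CH}). Thus this comparison theorem survives for half a derivative after its curvature hypothesis has lost its meaning, and no further.

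The exponent arises as follows. The part of $f$ at frequency $2^j$ contributes curvature of size $2^{j(2-H)}$. Along a curve of length $L$ this contribution oscillates, and its integral is only of size $2^{j(3/2-H)}\sqrt L$. The work lies in keeping this gain along geodesics, which themselves depend on $f$.

For deterministic metrics the threshold is $C^{1,1}$. At that regularity the exponential map is locally bi-Lipschitz \cite{KSS,Min}. For every $\alpha<1$ there are $C^{1,\alpha}$ metrics for which solutions of the geodesic equation branch, or fail to minimize; these go back to Hartman and Wintner, see the survey \cite{SS}. Champagnat and Jabin \cite{CJ} constructed almost everywhere defined Hamiltonian flows for forces in the Sobolev space $W^{3/4,2}$. Random metrics of H\"older regularity were studied by Dello Schiavo, Kopfer and Sturm \cite{DKS}, by means of Dirichlet forms. LaGatta and Wehr \cite{LW} showed that for a $C^2$ stationary random metric on the plane, the geodesic with a fixed initial velocity {\em eventually} stops minimizing. In Theorem \ref{thm:noflow} this happens instantly, in every dimension. At the other end, $H=0$ in dimension two is Liouville quantum gravity, whose geodesics merge \cite{GM}. We know of no earlier result on Questions \ref{q1} and \ref{q2} for $0<H\le2$.

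Averaging a rough force along trajectories is the mechanism of regularization by noise \cite{CG}. The work closest to section \ref{sec:flow} is that of Colombo, Hess-Childs and Rowan \cite{CHR} on the uniqueness threshold for first order equations with random H\"older velocity fields. There too, the cancellation comes from the coarse scales sweeping trajectories across the fine ones. In section \ref{sec:noflow}, the idea of placing a focusing bump on a geodesic is that of \cite{LW}. Our bump is spread over many scales, which is what reaches $H=3/2$, and we must compare it with minimizers of a metric that need not be differentiable.

Sections \ref{sec:model} and \ref{sec:curves} contain the model and two basic estimates. Question \ref{q1} is answered in sections \ref{sec:flow} and \ref{sec:noflow}, and Question \ref{q2} in section \ref{sec:CH}.

\subsection{Conventions}
$(M,g_0)$ is a smooth closed connected manifold of dimension $n\ge2$, and $SM$ is its unit tangent bundle. We identify it with the unit tangent bundle of any conformal metric by rescaling. Multiplying $g_0$ by a large constant, we may assume that it is uniformly close to the Euclidean metric in normal coordinates on balls of radius $10$. All charts are of this kind, and $\nabla^d$ denotes the array of coordinate derivatives of order $d$. The letters $C,c$ denote positive deterministic constants, which are independent of $a$ except in section \ref{sec:noflow}. Standard facts about Gaussian processes (the inequalities of Dudley, Borell--TIS and Fernique, and the Cameron--Martin formula) can be found in \cite{AT,Bog}.

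\section{Random metrics in a conformal class}\label{sec:model}

Let $\phi_\nu$ be an orthonormal basis of eigenfunctions of $-\Delta_0$, with eigenvalues $0=\lambda_0<\lambda_1\le\dots$. As in \cite{CJW}, we put
$$
g_1=e^{af}g_0,\qquad f=-\sum_{\nu\ge1}a_\nu c_\nu\phi_\nu ,
$$
where $a>0$ and the $a_\nu$ are independent standard Gaussians. We assume throughout that
$$
C^{-1}\lambda_\nu^{-s}\le c_\nu\le C\lambda_\nu^{-s},\qquad H:=2s-\frac n2>0 .
$$
The threshold $H=3/2$ is $s=(n+3)/4$. It is convenient to write $F=af/2$, so that $g_1=e^{2F}g_0$. The Cameron--Martin norm of $F$ is comparable to $a^{-1}\|\cdot\|_{W^{2s,2}}$ on functions of mean zero.

\subsection{Smoothness}
Let $F_j$ be the part of $F$ with $2^j\le\sqrt{\lambda_\nu}<2^{j+1}$, all frequencies below $2$ being put in $F_0$. These blocks are independent. We write
$$
F^k=\sum_{j<k}F_j,\qquad \FF_k=\sigma(F_j:j<k).
$$
Let $E_j$ be the span of the $\phi_\nu$ with $\sqrt{\lambda_\nu}<2^{j+1}$. For every linear functional $\Lambda$,
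\begin{equation}\label{eq:var}
\Var\Lambda(F_j)\le Ca^22^{-j(2H+n)}\sup\{\Lambda(u)^2:\ u\in E_j,\ \|u\|_2=1\}.
\end{equation}
For $u\in E_j$ we have $\|\nabla^du\|_2\le C2^{jd}\|u\|_2$. The rescaled Sobolev inequality gives
\begin{equation}\label{eq:sob}
|\nabla^du(x)|^2\le C2^{jn}\sum_{i\le n}2^{-2ji}\int_{B(x,2^{-j})}|\nabla^{d+i}u|^2 .
\end{equation}
Hence $\nabla^dF_j(x)$ has standard deviation at most $Ca2^{j(d-H)}$. Taking $L^p$ norms with $p$ large and using Sobolev embedding, we get $\E\|F_j\|_{C^d}\le Ca2^{j(d-H')}$ for every $H'<H$.

Put $\gamma=1$ if $H>1$, and fix $\gamma\in(2H/3,H)$ if $H\le1$. Fix an integer $d_0\ge2s+1$. Let $K$ be the least constant such that for all $j$
\begin{equation}\label{eq:K}
\|F-F^j\|_\infty\le K2^{-j\gamma},\qquad \|\nabla^dF^j\|_\infty\le K2^{j(d-\gamma)}\quad(1\le d\le d_0).
\end{equation}
This is an almost surely finite seminorm of $F$, so $\Prob\{K>u\}\le Ce^{-cu^2/a^2}$. By \eqref{eq:K}, $F$ is $\gamma$-H\"older with constant $CK$.

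\subsection{Geodesics}
A {\em minimizer} is a shortest curve between its endpoints. The following lemma is known \cite{LY}; we recall the proof.

\begin{lemma}\label{lem:C1}
Let $G$ be $\gamma$-H\"older with constant $K$. Every minimizer $x$ of $e^{2G}g_0$, parametrized by $g_0$-arclength, is $C^1$. In a chart it satisfies
$$
|\dot x(t)-\dot x(t')|\le C\big((1+K)|t-t'|^\gamma\big)^{1/2}\qquad\text{if }(1+K)|t-t'|^\gamma\le1 .
$$
\end{lemma}

\begin{proof}
Compare an arc of $g_0$-length $r$ with the $g_0$-geodesic joining its ends. The latter must have $g_0$-length at least $r-CKr^{1+\gamma}$. So the mean square deviation of $\dot x$ from its average on the arc is at most $C(1+K)r^\gamma$. Campanato's criterion gives the claim.
\end{proof}

For smooth $G$, the geodesics of $e^{2G}g_0$ parametrized by $g_0$-arclength solve $\nabla_{\dot x}\dot x=|\dot x|^2\operatorname{grad}G-dG(\dot x)\dot x$, all operations being those of $g_0$. In a chart this has the form
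\begin{equation}\label{eq:ode}
\ddot x=b(x,\dot x)+B(x,\dot x)\nabla G(x),
\end{equation}
with $b,B$ smooth and independent of $G$. If we parametrize by the first coordinate instead, the equation again has this form, because the Christoffel symbols are affine in $\nabla G$.

Fix a chart and a Euclidean unit vector $e$. We shall take initial data in the convex set
$$
\ZZ=\{(x,v):\ |x|\le1,\ |v-e|\le1/10\}.
$$
The interiors of finitely many such sets cover $SM$.

\section{Integrals along curves}\label{sec:curves}

For a curve $x$ defined on $[0,L]$, $L\le1$, and a function or array $u$, let
$$
[u]_x=\sup_{t\le L}\Big|\int_0^tu(x(t'))\,dt'\Big| .
$$
Integration by parts gives, for any weight $\varphi$ of bounded variation,
\begin{equation}\label{eq:parts}
\Big|\int_0^t\varphi(t')\,u(x(t'))\,dt'\Big|\le\big(\sup|\varphi|+{\rm TV}(\varphi)\big)[u]_x .
\end{equation}
For $0<r\le1$ we consider the convex set of perturbations
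$$
\DD(L,r)=\Big\{\delta:[0,L]\to\R^n:\ |\delta(0)|\le r,\quad L\int_0^L|\dot\delta|^2\le r^2,\quad|\dot\delta|\le\tfrac14\Big\}.
$$
Its elements have total variation at most $r$.

\subsection{Using the Borell--TIS inequality}

\begin{lemma}\label{lem:gauss}
Let $x$ be a deterministic curve with $|x(0)|\le1$ and $|\dot x-e|\le1/4$, and let $\sigma=a2^{j(d-H-1/2)}$.
\begin{itemize}
\item[i)] For $\delta\in\DD(L,1)$, the components of $\int_0^L\varphi\,\nabla^dF_j(x+\delta)\,dt$ have variance at most $C\sigma^2\int\varphi^2$.
\item[ii)] The variable $S=\sup_{\delta\in\DD(L,r)}[\nabla^dF_j]_{x+\delta}$ satisfies, for all $u\ge0$,
$$
\Prob\Big\{S>\sigma\sqrt L\,\big(C(1+2^jr)^{1/2}+u\big)\Big\}\le Ce^{-cu^2}.
$$
\end{itemize}
\end{lemma}

\begin{proof}
The curve $x+\delta$ advances in the direction $e$ with speed at least $1/2$. So it spends time at most $C2^{-j}$ in any ball of radius $2^{-j}$. Integrating \eqref{eq:sob} along it gives
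$$
\int_0^L|\nabla^du(x+\delta)|^2dt\le C2^{j(2d+n-1)}\|u\|_2^2\qquad(u\in E_j).
$$
Now i) follows from \eqref{eq:var} and the Cauchy--Schwarz inequality.

Let $X(\delta,t)$ be a component of $\int_0^t\nabla^dF_j(x+\delta)$. We apply i) with $d$, and with $d+1$ along the segment from $\delta$ to $\delta'$. This gives
$$
\|X(\delta,t)-X(\delta',t')\|_{L^2}\le C\sigma\Big(|t-t'|^{1/2}+\sqrt L\min\{1,2^j\|\delta-\delta'\|_\infty\}\Big).
$$
The unit ball of $W^{1,2}(0,1)$ can be covered by $e^{C/\eps}$ balls of radius $\eps$ in the supremum norm \cite{BS}. Hence the index set can be covered by $C\eps^{-2}\exp(C2^jr/\eps)$ balls of radius $\eps\sigma\sqrt L$ in the metric of $X$. Dudley's inequality gives $\E S\le C\sigma\sqrt L(1+2^jr)^{1/2}$. Since $\Var X\le C\sigma^2L$, the Borell--TIS inequality gives ii).
\end{proof}

\subsection{The linearized equation}
On phase space we use the norm $\|(\xi,\xi')\|=|\xi|+L|\xi'|$. The next lemma says that the linearized flow depends on the Hessian of $G$ only through its integral.

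\begin{lemma}\label{lem:lin}
There is $\mu_0>0$ with the following property. Let $G$ be smooth, with $\mu:=L(1+\|\nabla G\|_\infty)\le\mu_0$. Then every solution $x$ of \eqref{eq:ode} with data in $\ZZ$ exists on $[0,L]$, and ${\rm TV}(\dot x)\le C\mu\le1/20$.

Let $q=L[\nabla^2G]_x$. Let $\xi$ be the derivative of $x$ when the data vary in the direction $(\xi_0,\xi_0')$ and $G$ varies in the direction $u$. Then for $t\le L$
$$
\big\|(\xi(t),\dot\xi(t))-(\xi_0+t\xi_0',\xi_0')\big\|\le C_q\Big((\mu+q)\|(\xi_0,\xi_0')\|+L[\nabla u]_x\Big),
$$
where $C_q$ depends only on an upper bound for $q$.
\end{lemma}

\begin{proof}
The first claim follows from $|\ddot x|\le C\mu/L$. The variation solves
$$
\ddot\xi=A_1\xi+A_2\dot\xi+B\nabla^2G(x)\xi+B\nabla u(x),
$$
where $A_1=b_x+B_x\nabla G$ and $A_2=b_v+B_v\nabla G$ are $O(\mu/L)$. Put
$$
Q(t)=\int_0^tB\nabla^2G(x),\qquad P(t)=\int_0^tB\nabla u(x).
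$$
By \eqref{eq:parts}, $L|Q|\le Cq$ and $|P|\le C[\nabla u]_x$. With $\pi=\dot\xi-Q\xi-P$ the equation becomes
\begin{equation}\label{eq:sys}
\dot\xi=\pi+Q\xi+P,\qquad \dot\pi=A_1\xi+(A_2-Q)(\pi+Q\xi+P).
\end{equation}
Use the variables $(\xi,L\pi)$ and the time $t/L$. Then \eqref{eq:sys} is the free system, perturbed by coefficients of size $C_q(\mu+q)$ and a source of size $C_qL[\nabla u]_x$. Gronwall's inequality finishes the proof.
\end{proof}

\section{The geodesic flow for $H>3/2$}\label{sec:flow}

\subsection{Statement of the result}

\begin{theorem}\label{thm:flow}
Let $H>3/2$. The following hold almost surely.
\begin{itemize}
\item[i)] For every $v\in SM$ the geodesic equation of $g_1$ has exactly one solution with initial velocity $v$, defined for all time. These solutions are exactly the geodesics of $g_1$.
\item[ii)] The geodesic flow of $g_1$ is of class $C^1$ and preserves the Liouville measure. On bounded time intervals it is the $C^1$ limit of the flows of the smooth metrics $e^{2F^k}g_0$.
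\item[iii)] There is $r>0$ such that every geodesic of length less than $r$ is the unique minimizer between its endpoints.
\end{itemize}
\end{theorem}

\subsection{Proof of Theorem \ref{thm:flow}}
We parametrize by $g_0$-arclength. For $\kappa=j+\theta$ with $0\le\theta\le1$, put $F^\kappa=F^j+\theta F_j$. Let $\Phi^\kappa_t(z)=(x^\kappa,\dot x^\kappa)(t;z)$ be the flow of \eqref{eq:ode} for $G=F^\kappa$. Here $\gamma=1$, so $\|\nabla F^\kappa\|_\infty\le K$.

\medskip\noindent{\bf Step 1: the random input.}
Fix $\ZZ$ and a deterministic $L\le1$. Choose a $2^{-j}/100$-dense set $\mathcal N_j\subset\ZZ$ with at most $C2^{2nj}$ points. For $d=1,2$ let
$$
Z_j^d=\max_{z\in\mathcal N_j}\ \sup_{\delta\in\DD(L,2^{-j})}[\nabla^dF_j]_{x^j(\cdot;z)+\delta}
$$
if $L(1+\|\nabla F^j\|_\infty)\le\mu_0$, and $Z_j^d=0$ otherwise. Put
$$
\Theta=L\sum_{j\ge0}\big(2^jZ_j^1+Z_j^2\big).
$$
The curves $x^j$ are independent of $F_j$, so Lemma \ref{lem:gauss} applies conditionally on $\FF_j$. By a union bound, for $u\ge C$,
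$$
\Prob\big\{Z_j^d>u\,a\sqrt{L(1+j)}\,2^{j(d-H-1/2)}\big\}\le Ce^{-cu^2(1+j)}.
$$
Since $\sum_j\sqrt{1+j}\,2^{j(3/2-H)}<\infty$, it follows that
\begin{equation}\label{eq:tail}
\Prob\{\Theta>u\,aL^{3/2}\}\le Ce^{-cu^2}.
\end{equation}
Let $\eps_*$ be a small constant. The probability that
\begin{equation}\label{eq:small}
L(1+K)+\Theta\le\eps_*
\end{equation}
holds for all the sets $\ZZ$ of a finite cover of $SM$ tends to $1$ as $L\to0$. So almost surely this is true for some $L$, which we now fix.

\medskip\noindent{\bf Step 2: each trajectory stays near the coarser ones.}
We claim that for all $z\in\ZZ$, $t\le L$, real $\kappa\ge0$ and integers $j\le\kappa$,
\begin{equation}\label{eq:boot}
\|\Phi_t^\kappa(z)-\Phi_t^j(z)\|\le C\Theta2^{-j},\qquad\|D\Phi_t^\kappa(z)\|\le3 .
\end{equation}
This holds for $\kappa=0$ by Lemma \ref{lem:lin}. Suppose that up to some value of $\kappa$ the two bounds hold in the weaker form with $2^{-j}/4$ and $4$ on the right. Let $z_j\in\mathcal N_j$ be a point nearest to $z$. Then
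$$
x^\kappa(\cdot;z)-x^j(\cdot;z_j)\in\DD(L,2^{-j})\qquad(j\le\kappa),
$$
and therefore
\begin{equation}\label{eq:tube}
[\nabla^dF_j]_{x^\kappa(\cdot;z)}\le Z_j^d\qquad(j\le\kappa,\ d=1,2).
\end{equation}
So Lemma \ref{lem:lin} applies with $q\le\Theta$. It gives $\|D\Phi_t^\kappa\|\le2+C\eps_*\le3$. With $i=\lfloor\kappa\rfloor$ and $u=F_i$, it also gives
$$
\|\partial_\kappa\Phi_t^\kappa\|\le CLZ_i^1\le C\Theta2^{-i}.
$$
Integrating in $\kappa$ gives \eqref{eq:boot}, which is strictly stronger than what we assumed if $\eps_*$ is small. By continuity in $\kappa$, \eqref{eq:boot} and \eqref{eq:tube} hold for all $\kappa$.

\medskip\noindent{\bf Step 3: convergence.}
By \eqref{eq:boot}, $\Phi^k$ converges uniformly on $[0,L]\times\ZZ$. Since $F^k\to F$ in $C^1$, the limit $\Phi$ consists of solutions of \eqref{eq:ode} for $G=F$, and the coefficients $A_1,A_2$ in \eqref{eq:sys} converge uniformly. The remaining coefficient is
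$$
Q=\sum_{j<k}\int_0^tB\,\nabla^2F_j(x^k).
$$
Its $j$-th term converges uniformly as $k\to\infty$. By \eqref{eq:parts} and \eqref{eq:tube} that term is bounded by $CZ_j^2$, which is summable in $j$. So $Q$ converges uniformly, and by \eqref{eq:sys} so does $D\Phi^k$.

Composing these maps and reversing velocities, we obtain a $C^1$ flow $\Phi_t$, $t\in\R$, on $SM$. The change of time to $g_1$-arclength is $\int e^Fdt$, which is $C^1$ and is the $C^1$ limit of the corresponding changes of time for $F^k$. Invariance of the Liouville measure passes to the limit. This gives ii), once we have identified the orbits with the geodesics.

Let $z(t)$ be any solution of the geodesic equation. The vector field is continuous, so $z(t+h)$ and $\Phi_h(z(t))$ are at distance $o(h)$. Since $\Phi$ is Lipschitz, the continuous map $t\mapsto\Phi_{T-t}(z(t))$ has zero derivative. Hence $z(T)=\Phi_T(z(0))$, and solutions are unique.

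\medskip\noindent{\bf Step 4: minimality.}
Take $\xi_0=0$ and $\xi_0'\perp v$ in Lemma \ref{lem:lin}. Then $\xi(t)=t\big(\xi_0'+O(\eps_*|\xi_0'|)\big)$, which is not parallel to $\dot x^k(t)$. So no geodesic of $e^{2F^k}g_0$ of $g_0$-length at most $L$ has conjugate endpoints. None is closed either, since it advances in the direction $e$. By Klingenberg's lemma, the injectivity radii of these metrics are bounded below by some $r>0$, uniformly in $k$. Passing to the limit, every orbit of $\Phi$ of $g_1$-length less than $r$ is a minimizer.

Conversely, $g_1$ is $C^1$, and so are its minimizers. By the first variation formula they solve the geodesic equation. This proves i).

Finally, suppose that two minimizers of length less than $r$ have the same endpoints. The first, followed by a short continuation of the second, is again a minimizer, and hence is $C^1$. So the two have the same final velocity and coincide. This proves iii). \qed

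\section{Comparison theorem: negative curvature}\label{sec:CH}

Let $P(a)$ be the probability that some two points of the universal cover $(\widetilde M,g_1)$ are joined by more than one geodesic.

\begin{theorem}\label{thm:CH}
Suppose that $g_0$ has negative sectional curvature. If $H>3/2$, there are $c,C>0$ such that for all small $a$
$$
e^{-C/a^2}\le P(a)\le e^{-c/a^2}.
$$
If $H\le3/2$, then $P(a)=1$ for every $a>0$.
\end{theorem}

\begin{proof}
The last statement follows from Theorem \ref{thm:noflow} below. Let $H>3/2$.

{\em Upper bound.} Fix $L=\eps_*/4$, and let $\eps$ be a much smaller constant. By \eqref{eq:tail}, outside an event of probability $Ce^{-c/a^2}$ we have $K\le\eps$, and $\Theta\le\eps$ for each $\ZZ$ in the cover. Then \eqref{eq:small} holds. By \eqref{eq:boot} with $j=0$, and by \eqref{eq:sys}, the maps $\Phi^k_t$ with $0\le t\le2L$ are $C^1$-close to the geodesic flow of $g_0$. The distance tends to zero with $\eps$, uniformly in $k$.

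Identify the quotient of $T(SM)$ by the generator of $\Phi^k$ with the contact hyperplane of $g_0$. Its elements are pairs $(J,J')$ of vectors orthogonal to $v$. The differential of $\Phi^k$ induces a linear cocycle on these pairs. For $g_0$ this cocycle is given by Jacobi fields, and $\langle J,J'\rangle$ is strictly increasing. So for $L\le t\le2L$ it maps every nonzero pair with $\langle J,J'\rangle\ge0$ to a pair with $\langle J,J'\rangle>0$. By compactness the same holds for every $\Phi^k$ if $\eps$ is small, and by composition it then holds for all $t\ge L$.

In particular, if $J(0)=0$ and $J'(0)\ne0$, then $J(t)\ne0$ for $t\ge L$. Times $t\le L$ were treated in Step 4 above. So $e^{2F^k}g_0$ has no conjugate points, and all its geodesics in $\widetilde M$ are minimizers. In the limit the same is true for $g_1$. The last argument of Step 4 now shows that they are determined by their endpoints.

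{\em Lower bound.} Fix $p\in M$ and a small $r$. Let $F_*\ge0$ be smooth, supported in $B(p,r)$, and equal to a large constant on $B(p,r/2)$. Suppose that $F$ is within $1$ of $F_*$ in the supremum norm, up to an additive constant. Lift $p$ and the sphere $S=\partial B(p,2r)$ to $\widetilde M\cong\R^n$. Minimizers between points of $S$ avoid $p$, since it is shorter to go around. If they were unique, those issuing from one point of $S$ would depend continuously on the other endpoint. They would then contract $S$ in $\widetilde M\setminus\{p\}$, which is impossible. By the Cameron--Martin formula, our assumption on $F$ has probability at least $e^{-C/a^2}\Prob\{\|F\|_\infty\le1\}$, and the last factor tends to $1$ as $a\to0$.
\end{proof}

\section{Absence of a geodesic flow for $H\le3/2$}\label{sec:noflow}

\subsection{Statement of the result}

\begin{theorem}\label{thm:noflow}
Let $0<H\le3/2$ and $a>0$.
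\begin{itemize}
\item[i)] For every $v\in SM$, almost surely no geodesic of $g_1$ of positive length has initial velocity $v$. Consequently, almost surely the initial velocities of all geodesics of $g_1$ form a set of Liouville measure zero.
\item[ii)] For every $x\in M$, almost surely every sufficiently small $g_0$-sphere centered at $x$ contains a point joined to $x$ by two distinct minimizers.
\end{itemize}
\end{theorem}

\begin{remark}
For $1<H\le3/2$ the geodesic equation has continuous coefficients, so it has solutions with every initial velocity. The theorem says that for almost every velocity, none of them minimizes length on any initial interval.
\end{remark}

We shall add to $F$ a thin focusing lens $h$ of arbitrarily small length, whose Cameron--Martin norm stays bounded. We then show that with high probability $F+h$ has no minimizer with initial velocity $v$ that is long enough to cross the lens.

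\subsection{Proof of Theorem \ref{thm:noflow}}
Take normal coordinates $(t,y)\in\R\times\R^{n-1}$ at the base point of $v$, with $v=\partial_t$. We parametrize curves by $t$. The length of a graph over $[0,T]$ in the metric $e^{2G}g_0$ is
$$
\LL_G(y)=\int_0^Te^{G(t,y)}\ell(t,y,\dot y)\,dt,\qquad\ell(t,y,q)=|(1,q)|_{g_0}.
$$
We write $\langle\varphi\rangle_T=(T^{-1}\int_0^T|\varphi|^2)^{1/2}$ for the root mean square.

\medskip\noindent{\bf Step 1: the lens.}
Fix $W\in C_c^\infty((0,1);\R^{n-1})$ with $\langle\dot W\rangle_1\le1/2$, and a nonnegative $\chi\in C_c^\infty((\frac12,1))$, such that
\begin{equation}\label{eq:cstar}
c_*:=\int_0^1\Big(\chi|W|^2-\tfrac12|\dot W|^2\Big)>0 .
\end{equation}
Fix $V\in C_c^\infty(\R^{n-1})$ with $V(u)=-|u|^2$ for $|u|\le1$. Fix an even $\psi\in C_c^\infty(\R)$ equal to $1$ on $[-1,1]$.

There are four parameters. First we choose a small $\tau$. Then we choose a small $\eta$ and a large integer $N$, and finally we let $k\to\infty$. When $H=3/2$ we take $N=\lfloor k/2\rfloor$ instead of a constant. Constants $C$ do not depend on these parameters. Define $L$ by
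$$
L^3\sum_{j\le k}2^{j(3-2H)}=\eta .
$$
Thus $L\asymp\eta^{1/3}2^{-k(1-2H/3)}$ if $H<3/2$, and $L=(\eta/(k+1))^{1/3}$ if $H=3/2$. By the choice of $\gamma$, in both cases
\begin{equation}\label{eq:lim}
L2^{k(1-\gamma)}\to0,\qquad L^{-2}2^{-(k-N)(2-\gamma)}\to0\qquad(k\to\infty).
\end{equation}
Put $w_j=\tau2^{-j}$ and $\omega=w_k/L$. By \eqref{eq:lim}, $w_{k-N}/L\to0$, and so $\omega\to0$. Put $\beta_j=1/N$ for $k-N\le j<k$, and $\beta_j=0$ otherwise.

We define functions $G^j$ and $h_j$ recursively by
$$
G^0=0,\qquad G^{j+1}=G^j+F_j+h_j .
$$
Let $x^j(t)=(t,y^j(t))$ be the geodesic of $e^{2G^j}g_0$ with $y^j(0)=\dot y^j(0)=0$. If $\beta_j\neq0$ and
\begin{equation}\label{eq:cond}
L(1+\|\nabla G^j\|_\infty)\le\mu_0,\qquad\|\nabla^dG^j\|_\infty\le2^{jd}\quad(1\le d\le d_0),
\end{equation}
we put
$$
h_j^0(t,y)=\beta_j\frac{w_j^2}{L^2}\,\chi\Big(\frac tL\Big)V\Big(\frac{y-y^j(t)}{w_j}\Big),\qquad h_j=h_j^0-\psi\big(2^{-j}\sqrt{-\Delta_0}\big)h_j^0 .
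$$
Otherwise we put $h_j=h_j^0=0$. Both $G^j$ and $h_j$ are $\FF_j$-measurable, and $h_j$ contains only frequencies above $2^j$. Let $h=\sum_jh_j$ and $G=F+h$.

Under \eqref{eq:cond}, differentiating \eqref{eq:ode} shows that the $d$-th derivative of $y^j$ is $O(2^{j(d-1)})$ for $1\le d\le d_0$. Hence $\|\nabla^dh_j^0\|_\infty\le C\beta_jL^{-2}w_j^{2-d}$. The kernel of $\psi(2^{-j}\sqrt{-\Delta_0})$ has $d$-th derivatives bounded by $C2^{j(n+d)}(1+2^j{\rm dist})^{-n-1}$; this is the standard functional calculus, see \cite[\S2]{BGT}. Since $h^0_j$ is supported in a tube of radius $C\tau2^{-j}$, it follows that
$$
\|\nabla^d(h_j-h_j^0)\|_\infty\le C\tau^{n-1}2^{jd}\|h^0_j\|_\infty .
$$
Thus for $0\le d\le d_0$
\begin{equation}\label{eq:lens}
\|\nabla^dh_j\|_\infty\le C\beta_jL^{-2}w_j^{2-d},\qquad\|\nabla^2(h_j-h_j^0)\|_\infty\le C\beta_j\tau^2L^{-2}.
\end{equation}
By \eqref{eq:lim} and \eqref{eq:lens}, for large $k$ the functions $G$ and $G^j$ satisfy \eqref{eq:K} with $K+1$ in place of $K$. In particular, almost surely \eqref{eq:cond} holds for all $k-N\le j<k$ once $k$ is large.

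The support of $h_j^0$ has volume $O(Lw_j^{n-1})$. By interpolation,
$$
\|h_j\|_{W^{2s+1,2}}\le C\beta_jL^{-3/2}w_j^{1/2-H}.
$$
So the part of $h_j$ in the block $i\ge j$ has $W^{2s,2}$ norm at most $C_\tau2^{j-i}\beta_jL^{-3/2}2^{-j(3/2-H)}$. By Young's inequality for sequences, the squared Cameron--Martin norm of $h$ is at most
$$
C_\tau N^{-2}L^{-3}\sum_{k-N\le j<k}2^{-j(3-2H)}\le\Lambda^2 ,
$$
where $\Lambda$ is deterministic and {\em independent of $k$}. For $H=3/2$, this is where we use $N\asymp k$.

The part of $h$ in block $i$ is $\FF_i$-measurable. By the Cameron--Martin formula applied block by block (Girsanov's theorem), $F+h$ has the law of $F$ under a measure $\mathcal E\cdot\Prob$, where $\E\,\mathcal E^{-1}\le e^{\Lambda^2}$. The Cauchy--Schwarz inequality gives, for every measurable set $\mathcal S$ of functions,
\begin{equation}\label{eq:girs}
\Prob\{F+h\in\mathcal S\}\le e^{\Lambda^2/2}\,\Prob\{F\in\mathcal S\}^{1/2}.
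\end{equation}

\medskip\noindent{\bf Step 2: the good event.}
For each {\em level} $m\ge0$ we work on $[0,T]$, where $T=2^{-m}L$, with indices $j\le k+m$. Define
\begin{gather*}
Z_j^d=\sup_{\delta\in\DD(T,2^{-j})}[\nabla^dF_j]_{x^j+\delta},\qquad Y_j=\sum_{i\ge j}\ \sup_{\delta\in\DD(T,2^{-j})}[F_i]_{x^j+\delta},\\
X_j(t)=\int_0^t\nabla^2F_j(x^j).
\end{gather*}
We set all of these to zero if $T(1+\|\nabla G^j\|_\infty)>\mu_0$. Put
\begin{gather*}
\zeta_j=T\big(2^jZ_j^1+Z_j^2+2^{-j}Z_j^3+4^jY_j\big)+4^{-m}\beta_j,\\
X_*=T\max_{j\le k+m}\ \sup_{t\le T}\Big|\sum_{i<j}X_i(t)\Big|,\qquad\Theta_m^2=X_*^2+\sum_{j\le k+m}\zeta_j^2 .
\end{gather*}

The curve $x^j$ is independent of $F_i$ for $i\ge j$. Lemma \ref{lem:gauss} gives $\|Z_j^d\|_{L^2}\le C\sqrt T2^{j(d-H-1/2)}$ and
$$
\|Y_j\|_{L^2}\le C\sqrt T\sum_{i\ge j}2^{-i(H+1/2)}2^{(i-j)/2}\le C\sqrt T\,2^{-j(H+1/2)}.
$$
The $X_i$ are conditionally Gaussian martingale differences. By Lemma \ref{lem:gauss} i) and Burkholder's inequality,
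$$
\Big\|\sum_{i<j}\big(X_i(t)-X_i(t')\big)\Big\|_{L^4}^2\le C|t-t'|\sum_{i<j}2^{i(3-2H)}.
$$
Kolmogorov's criterion now bounds the supremum over $t$, and Doob's inequality bounds the maximum over $j$. Altogether
$$
\E\Theta_m^2\le CT^3\sum_{j\le k+m}2^{j(3-2H)}+\frac{C16^{-m}}N\le C\eta(1+m)2^{-2Hm}+\frac{C16^{-m}}N .
$$

We also need the quantity
$$
\rho_m=(1+K)T2^{(k+m)(1-\gamma)}+\big((1+K)T^\gamma\big)^{1/2}\le2^{-\gamma m/2}\rho_0 .
$$
By \eqref{eq:lim}, $\rho_0\to0$ almost surely. Put $\eps_m=\tau^42^{-\gamma m/2}$. Let $\GG$ be the event that \eqref{eq:cond} holds for $k-N\le j<k$ and that
$$
\Theta_m\le\eps_m,\qquad\rho_m\le\eps_m\qquad\text{for all }m\ge0 .
$$
By Markov's inequality,
\begin{equation}\label{eq:good}
\limsup_{k\to\infty}\Prob(\GG^c)\le C\tau^{-8}(\eta+1/N),
\end{equation}
where the term $1/N$ is absent if $H=3/2$. In Steps 3--5 we assume that $\GG$ holds and that $k$ is large.

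\medskip\noindent{\bf Step 3: the curves $x^j$.}
Fix a level $m$. Suppose that a curve $x$ satisfies $x-x^i\in\DD(T,r_i)$ with $r_i\le2^{-i}$, for all $i<j$. Then
\begin{equation}\label{eq:hess}
T[\nabla^2F^j]_x\le X_*+C\sum_{i<j}2^ir_i\zeta_i .
\end{equation}
Indeed, with $\delta=x-x^i$ we have
$$
\nabla^2F_i(x)-\nabla^2F_i(x^i)=\int_0^1\delta\cdot\nabla^3F_i(x^i+\theta\delta)\,d\theta .
$$
By \eqref{eq:parts}, the integrals of this expression in $t$ are at most $Cr_iZ_i^3$.

Let $\tilde\zeta_j=\sum_{j\le i\le k+m}2^{j-i}\zeta_i$. Then $\tilde\zeta_j\le2\eps_m$ and $\sum_j\tilde\zeta_j\zeta_j\le2\eps_m^2$. Interpolate $G^\kappa$ and $F^\kappa$ linearly between integers, and let $x^\kappa$ be the geodesic for $G^\kappa$. We claim that on $[0,T]$
\begin{equation}\label{eq:close}
|x^\kappa-x^j|+T|\dot x^\kappa-\dot x^j|\le C2^{-j}\tilde\zeta_j\qquad(j\le\kappa\le k+m).
\end{equation}
We again argue by continuity in $\kappa$. Assume that the left side is at most $2^{-j}/2$ for all $j\le\kappa$, and that $T[\nabla^2F^\kappa]_{x^\kappa}\le1$. By \eqref{eq:lens} the Hessian of the lens is $O(L^{-2})$, so Lemma \ref{lem:lin} applies with $q\le C$. For $i=\lfloor\kappa\rfloor$ we have $T[\nabla(F_i+h_i)]_{x^\kappa}\le C2^{-i}\zeta_i$. Integration in $\kappa$ gives \eqref{eq:close}. Then \eqref{eq:hess}, with $r_i=C2^{-i}\tilde\zeta_i$, gives $T[\nabla^2F^\kappa]_{x^\kappa}\le C\eps_m$. Both assumptions are strictly improved when $\tau$ is small, and the claim follows.

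\medskip\noindent{\bf Step 4: expansion of the length.}

\begin{lemma}\label{lem:energy}
Let $m\ge0$, $T=2^{-m}L$ and $\omega\le D\le\tau/2$. There is a number $\bar\beta\in[0,1]$, depending only on $m$ and $D$, and equal to $1$ if $m=0$ and $D=\omega$, with the following property. Put
$$
J(u)=\int_0^T\Big(\tfrac12|\dot u|^2-\bar\beta L^{-2}\chi(t/L)|u|^2\Big)dt .
$$
Let $y_1,y_2$ vanish at $0$, agree at $T$, and have slopes $O(\eps_m)$. Suppose that $u_i=y_i-y^{k+m}$ satisfy $\langle\dot u_i\rangle_T\le D$. Then
$$
e^{-G(0)}\big(\LL_G(y_1)-\LL_G(y_2)\big)=J(u_1)-J(u_2)+O\big(\tau^22^{-\gamma m/2}TD^2\big).
$$
\end{lemma}

\begin{proof}
Write $\eps=\eps_m$. Choose $r=2^{-j}$ with $\tau r/2<TD\le\tau r$. Then $j\le k+m$ and $r\le T$. Put $\bar\beta=\sum_{i<j}\beta_i$. Errors of size $\eps r^2/T$ are acceptable, because $\eps r^2/T\le4\tau^22^{-\gamma m/2}TD^2$. From $\rho_m\le\eps$ we get
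\begin{equation}\label{eq:soft}
T\le\eps,\qquad\|\nabla G^j\|_\infty\le\frac\eps T,\qquad\|\nabla^2G^j\|_\infty\le\frac\eps{Tr},\qquad\|G-G^j\|_\infty\le\frac{\eps r}T .
\end{equation}
By Lemma \ref{lem:lin}, $\dot y^j$ has size and total variation $O(\eps)$.

Let $y$ be $y_1$ or $y_2$, and put $\delta=y-y^j$. By \eqref{eq:close}, $\delta\in\DD(T,\frac54\tau r)$. For $0\le\theta\le1$ and $i<j$ it follows that
\begin{equation}\label{eq:ri}
y^j+\theta\delta-y^i\in\DD(T,r_i),\qquad r_i=C2^{-i}\tilde\zeta_i+\tfrac54\tau r\le w_i .
\end{equation}
Along $y^j+\theta\delta$ consider the weight
$$
\varphi=e^{G^j-G(0)}\,\ell(t,y^j+\theta\delta,\dot y^j).
$$
By \eqref{eq:soft}, $\varphi=1+O(\eps)$ and ${\rm TV}(\varphi)=O(\eps)$.

{\em Fine scales.} Take $\theta=1$. We expand $e^{G-G^j}$ to first order, and replace $\dot y$ by $\dot y^j$ in $\ell$. By \eqref{eq:soft} and $\int|\dot\delta|\le r$,
$$
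e^{-G(0)}\big(\LL_G(y)-\LL_{G^j}(y)\big)=\int_0^T\varphi\,(G-G^j)+O(\eps r^2/T).
$$
By \eqref{eq:parts}, the contribution of $F-F^j$ to the integral is $O(Y_j)$. By \eqref{eq:lens}, the contribution of $\sum_{i\ge j}h_i$ is $O(Tr^2/(NL^2))$. Both are $O(\Theta_mr^2/T)$.

{\em Coarse scales.} Since $y^j$ is an extremal of $\LL_{G^j}$, the first derivative of $\theta\mapsto\LL_{G^j}(y^j+\theta\delta)$ at $0$ is a linear function of $\delta(T)$. It is therefore the same for $y_1$ and $y_2$. The second derivative is
\begin{multline*}
\int_0^Te^{G^j}\Big(\ell_{qq}(\dot\delta,\dot\delta)+2(\ell_{qy}+\ell_q\otimes G^j_y)(\dot\delta,\delta)\\
+(\ell_{yy}+2\ell_y\otimes G_y^j+\ell\,G_y^j\otimes G_y^j)(\delta,\delta)+\ell\,G^j_{yy}(\delta,\delta)\Big)dt .
\end{multline*}
We divide by $e^{G(0)}$ and use \eqref{eq:soft}. Since $\ell_{qq}=I+O(\eps)$, the first term is $\int|\dot\delta|^2+O(\eps r^2/T)$. The second and third terms are $O(\eps r^2/T)$. In the last term we replace the slope in $\ell$ by $\dot y^j$, with an error $O(\|\nabla^2G^j\|_\infty r^3)=O(\eps r^2/T)$. What remains is
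$$
\int_0^T\varphi\,F^j_{yy}(\delta,\delta)+\sum_{i<j}\int_0^T\varphi\,(h_i)_{yy}(\delta,\delta).
$$
The weight $\varphi\,\delta\otimes\delta$ has size and total variation $O(r^2)$. So by \eqref{eq:parts}, \eqref{eq:hess} and \eqref{eq:ri}, the first integral is $O(\eps r^2/T)$.

By \eqref{eq:ri}, the curve stays within $w_i$ of $y^i$, where $(h_i^0)_{yy}=-2\beta_iL^{-2}\chi(t/L)I$. By \eqref{eq:lens}, the sum therefore equals
$$
-2\bar\beta L^{-2}\int_0^T\chi(t/L)|\delta|^2+O\Big(\tau^2L^{-2}\int_0^T|\delta|^2\Big),
$$
and the error is $O(\tau^24^{-m}TD^2)$.

Thus the second derivative, divided by $e^{G(0)}$, is $2J(\delta)$ up to an acceptable error. Finally, \eqref{eq:close} gives $J(\delta)=J(y-y^{k+m})+O(\eps r^2/T)$. Taylor's formula proves the lemma.
\end{proof}

\noindent{\bf Step 5: no minimizer crosses the lens.}
Suppose that $e^{2G}g_0$ has a minimizer with initial velocity $v$ and $g_0$-length at least $2L$. By Lemma \ref{lem:C1} it is a graph $y$ over $[0,L]$, with slope $O(\rho_m)$ on $[0,2^{-m}L]$. At level $m$ put
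$$
u=y-y^{k+m},\qquad D_m=\langle\dot u\rangle_T .
$$
Then $D_m=O(\rho_m)$, so $D_m\to0$ as $m\to\infty$. This is the only place where the initial velocity is used.

Apply Lemma \ref{lem:energy} with $D=C(D_m+\omega)$, where $C$ is large. Write
\begin{equation}\label{eq:EL}
\dot u(t)=p-2\bar\beta L^{-2}\int_0^t\chi(t'/L)\,u(t')\,dt'+\dot U(t),
\end{equation}
where the constant $p$ is chosen so that $U(0)=U(T)=0$. Integration by parts shows that the derivative of $J$ at $u$ in the direction $U$ is $\int|\dot U|^2$. Also $J(U)\le\frac12\int|\dot U|^2$, because $\chi\ge0$. Hence
$$
J(u-U)\le J(u)-\tfrac12T\langle\dot U\rangle_T^2 .
$$
We have $|\dot u-\dot U|\le CD_m$ pointwise, so $y-U$ is an admissible competitor in the lemma. Since $y$ is a minimizer, we conclude that
$$
\langle\dot U\rangle_T\le C\tau2^{-\gamma m/4}(D_m+\omega).
$$

On $[0,T/2]$ the integral in \eqref{eq:EL} vanishes. On the same interval, \eqref{eq:close} at level $m+1$ gives $|\dot y^{k+m+1}-\dot y^{k+m}|\le C\eps_m\omega/\tau$. Therefore
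$$
|p|\le D_{m+1}+C\tau2^{-\gamma m/4}(D_m+\omega).
$$
For $m\ge1$ the integral in \eqref{eq:EL} vanishes on all of $[0,T]$, and we obtain
$$
D_m\le D_{m+1}+C\tau2^{-\gamma m/4}(D_m+\omega).
$$
Summing these inequalities and using $D_m\to0$ gives $\sup_{m\ge1}D_m\le C\tau\omega$, provided $\tau$ is small. For $m=0$, Gronwall's inequality applied to \eqref{eq:EL} gives $D_0\le C(|p|+\langle\dot U\rangle_L)$. Hence
$$
D_0\le C\tau\omega .
$$

So the minimizer runs almost along the axis of the lens. Apply Lemma \ref{lem:energy} once more, with $m=0$ and $D=\omega$, so that $\bar\beta=1$. Take the competitor $\tilde y=y+L\omega W(t/L)$. By \eqref{eq:cstar},
$$
e^{-G(0)}\big(\LL_G(\tilde y)-\LL_G(y)\big)\le L\omega^2(-c_*+C\tau).
$$
We now fix $\tau$ so small that the right side is negative and all the earlier requirements hold. This contradicts the minimality of $y$.

\medskip\noindent{\bf Step 6: removing the lens.}
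Let $\MM_r$ be the set of H\"older functions $G$ such that $e^{2G}g_0$ has a minimizer of $g_0$-length $r$ with initial velocity $v$. By Lemma \ref{lem:C1} and the Arzel\`a--Ascoli theorem, this condition is closed in the pair $(G,v)$ on bounded sets of $C^\gamma$. So it is jointly measurable. Suppose that $\alpha=\Prob\{F\in\MM_r\}>0$ for some $r>0$.

Choose $\eta$ and $N$ so that the right side of \eqref{eq:good} is less than $\alpha/2$. This fixes $\Lambda$. Given $\eps>0$, choose a set $\mathcal A$ that depends on only finitely many Fourier coefficients and satisfies $\Prob\{F\in\mathcal A\triangle\MM_r\}\le\eps$. For large $k$ we have $2L\le r$, and $h$ does not change these coefficients. So by Step 5, on the event $\GG\cap\{F\in\mathcal A\}$ we have $F+h\in\mathcal A\setminus\MM_r$. By \eqref{eq:girs},
$$
\alpha/2-\eps\le e^{\Lambda^2/2}\sqrt\eps .
$$
This is false for small $\eps$. Hence $\Prob\{F\in\MM_r\}=0$ for all $r>0$. Every geodesic begins with a minimizer, so the first statement of i) follows. The second follows by Fubini's theorem.

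To prove ii), fix $v\in S_xM$. Suppose that every point of a small $g_0$-sphere about $x$ is joined to $x$ by only one minimizer. By Lemma \ref{lem:C1}, the initial velocity of this minimizer depends continuously on the endpoint, and is close to the radial direction of that point. So we have a map of degree one from the sphere to $S_xM$, and $v$ is in its image. By i) this has probability zero. \qed

\section{Conclusion}

We have determined for which Gaussian conformal metrics with power-law coefficients the geodesic flow exists, and for which the Cartan--Hadamard theorem holds with high probability. Both answers are $H>3/2$, half a derivative below the threshold for deterministic metrics.

\subsection{Further questions}
For $H<3/2$ we expect that minimizers with nearby endpoints merge, as they do in Liouville quantum gravity \cite{GM}. We have not proved this. It would imply that the set of initial velocities in Theorem \ref{thm:noflow} is much smaller than we have shown.

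For $H>3/2$ it would be interesting to know whether $a^2\ln P(a)$ has a limit, as does the corresponding quantity for the sign of the curvature in \cite{CJW}. One may also ask whether the estimates for eigenfunctions and for the wave equation that hold for $C^{1,1}$ metrics hold almost surely down to $H>3/2$.

\begin{thebibliography}{CHR}

\bibitem[AT]{AT} R. Adler and J. Taylor, {\em Random fields and geometry}, Springer, 2007.

\bibitem[BS]{BS} M. Birman and M. Solomyak, {\em Piecewise-polynomial approximations of functions of the classes $W_p^\alpha$}, Mat. Sb. 73 (1967), 331--355.

\bibitem[Bog]{Bog} V. Bogachev, {\em Gaussian measures}, Amer. Math. Soc., 1998.

\bibitem[BGT]{BGT} N. Burq, P. G\'erard and N. Tzvetkov, {\em Strichartz inequalities and the nonlinear Schr\"odinger equation on compact manifolds}, Amer. J. Math. 126 (2004), 569--605.

\bibitem[CJW]{CJW} Y. Canzani, D. Jakobson and I. Wigman, {\em Scalar curvature and $Q$-curvature of random metrics}, J. Geom. Anal. 24 (2014), 1982--2019.

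\bibitem[CG]{CG} R. Catellier and M. Gubinelli, {\em Averaging along irregular curves and regularisation of ODEs}, Stochastic Process. Appl. 126 (2016), 2323--2366.

\bibitem[CJ]{CJ} N. Champagnat and P.-E. Jabin, {\em Well-posedness in any dimension for Hamiltonian flows with non BV force terms}, arXiv:0904.1119.

\bibitem[CHR]{CHR} M. Colombo, E. Hess-Childs and K. Rowan, {\em Effective Lagrangian regularity and the uniqueness threshold for random H\"older velocity fields}, arXiv:2608.05931.

\bibitem[DKS]{DKS} L. Dello Schiavo, E. Kopfer and K.-T. Sturm, {\em A discovery tour in random Riemannian geometry}, arXiv:2012.06796.

\bibitem[GM]{GM} E. Gwynne and J. Miller, {\em Confluence of geodesics in Liouville quantum gravity for $\gamma\in(0,2)$}, arXiv:1905.00381.

\bibitem[KSS]{KSS} M. Kunzinger, R. Steinbauer and M. Stojkovi\'c, {\em The exponential map of a $C^{1,1}$-metric}, arXiv:1306.4776.

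\bibitem[LW]{LW} T. LaGatta and J. Wehr, {\em Geodesics of random Riemannian metrics}, arXiv:1206.4939.

\bibitem[LY]{LY} A. Lytchak and A. Yaman, {\em On H\"older continuous Riemannian and Finsler metrics}, Trans. Amer. Math. Soc. 358 (2006), 2917--2926.

\bibitem[Min]{Min} E. Minguzzi, {\em Convex neighborhoods for Lipschitz connections and sprays}, arXiv:1308.6675.

\bibitem[SS]{SS} C. S\"amann and R. Steinbauer, {\em On geodesics in low regularity}, arXiv:1710.10887.

\end{thebibliography}

\end{document}
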